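\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\def\OO{\mathcal O}\def\E{\mathcal E}\def\F{\mathcal F}\def\G{\mathcal G}
\def\HH{\mathcal H}\def\K{\mathcal K}\def\V{\mathcal V}\def\W{\mathcal W}
\def\LL{\mathbb L}\def\MM{\mathbb M}\def\D{\mathbf D}
\def\Pic{\mathrm{Pic}^0\,}\def\Aut{\mathrm{Aut}^0\,}\def\Alb{\mathrm{Alb}\,}
\def\id{\mathrm{id}}\def\fd{\mathrm{fd}}\def\ch{\mathrm{ch}}\def\td{\mathrm{td}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{corollaryalpha}[theoremalpha]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\begin{document}

\title{Derived invariance of higher direct images under the Albanese map}
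\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caucci and Pareschi proved that the ranks $h^i(\mathrm{Alb}\,X,{a_X}_*\omega_X\otimes P_\alpha)$ are derived invariants of a smooth complex projective variety $X$. With no hypothesis on $X$, we extend their theorem to the sheaves $R^j{a_X}_*\omega_X$ for the three lowest and the three highest possible values of $j$. It follows that Popa's conjecture on the loci $V^k(X,\omega_X)$ holds, for all components and with multiplicities, when $k\le 2$ or $k\ge \dim X-2$. It holds for every $k$ when the general Albanese fibre has dimension at most five.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth connected complex projective variety (from now on, a variety), with Albanese map
\[a_X:X\rightarrow \Alb X.\]
We study the behaviour of the sheaves $R^j{a_X}_*\omega_X$ under derived equivalence. They vanish unless $0\le j\le \fd(X)$, where
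\[\fd(X)=\dim X-\dim a_X(X)\]
is the Albanese fibre dimension. By Koll\'ar's decomposition, for all $\alpha\in\Pic X$,
\begin{equation}\label{leray}
h^k(X,\omega_X\otimes P_\alpha)=\sum_{i+j=k}h^i(\Alb X,R^j{a_X}_*\omega_X\otimes P_\alpha).
\end{equation}
The main theorem of Caucci and Pareschi \cite{CP} says that the terms with $j=0$ are derived invariants. This accounts for the whole sum when $\fd(X)=0$. Here we treat five more values of $j$.

To state the results, fix an exact equivalence $\varphi:\D(X)\rightarrow\D(Y)$ of bounded derived categories, and let
\[\overline\varphi:\Aut X\times\Pic X\rightarrow \Aut Y\times \Pic Y\]
be its Rouquier isomorphism (\cite{R}, \cite{PoS}). As in \cite{CLP}, a point $\alpha\in\Pic X$ is called \emph{Rouquier-stable} if $\overline\varphi(\id_X,\alpha)=(\id_Y,\beta)$ for some $\beta$. We then write $\beta=\overline\varphi(\alpha)$.

\begin{theoremalpha}\label{main}
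We have $\fd(X)=\fd(Y)$. Let $j\le 2$ or $j\ge \fd(X)-2$. Then for all $i\ge0$ and $\alpha\in\Pic X$:

\noindent\emph{(a)} if $h^i(\Alb X,R^j{a_X}_*\omega_X\otimes P_\alpha)>0$, then $\alpha$ is Rouquier-stable;

\noindent\emph{(b)} if $\alpha$ is Rouquier-stable, then
\[h^i(\Alb X,R^j{a_X}_*\omega_X\otimes P_\alpha)=h^i(\Alb Y,R^j{a_Y}_*\omega_Y\otimes P_{\overline\varphi(\alpha)}).\]
\end{theoremalpha}

The proof compares the sheaves themselves. It gives an abelian variety $Q$ and quotient maps with connected fibres $\pi_X:\Alb X\to Q$ and $\pi_Y:\Alb Y\to Q$ such that, for $j$ as above and for suitable translates of the Albanese maps,
\begin{equation}\label{sheaves}
R^j{a_X}_*\omega_X\cong\bigoplus_s\pi_X^*\G_s\otimes P_{-\tau_s},\qquad
R^j{a_Y}_*\omega_Y\cong\bigoplus_s\pi_Y^*\G_s\otimes P_{-\overline\varphi(\tau_s)}.
\end{equation}
Here the $\G_s$ are coherent sheaves on $Q$ and the $\tau_s$ are Rouquier-stable torsion points.

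Theorem \ref{main} covers every $j$ when $\fd(X)\le5$. A weaker condition is in fact enough. Call a variety $V$ \emph{$K$-trivial} if $c_1(V)=0$ in $H^2(V,\mathbb R)$. A \emph{$K$-trivial fibration} of $X$ is a smooth projective morphism, defined on a dense open subset of $X$, whose fibres are $K$-trivial varieties. The base may be a point.

\begin{theoremalpha}\label{allj}
Assume that the fibres $V$ of every $K$-trivial fibration of $X$ satisfy $\dim V-q(V)\le5$. Then the conclusions of Theorem \ref{main} hold for all $j$.

The assumption holds if $\fd(X)\le5$. It also holds if, for a component $G$ of a general Albanese fibre, $\omega_G$ or $\omega_G^{-1}$ has Iitaka dimension at least $\dim G-5$.
\end{theoremalpha}

Consider now the cohomological support loci
\[V^k_r(X,\omega_X)=\{\alpha\in\Pic X\mid h^k(X,\omega_X\otimes P_\alpha)\ge r\},\qquad r\ge1.\]
Popa \cite{Po} conjectured that the loci $V^k=V^k_1$ are derived invariants.

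\begin{corollaryalpha}\label{popa}
Let $k\le2$ or $k\ge\dim X-2$. For all $r\ge1$ the Rouquier isomorphism induces an isomorphism
\[V^k_r(X,\omega_X)\cong V^k_r(Y,\omega_Y).\]
Under the assumption of Theorem \ref{allj} this holds for all $k$. In particular Popa's conjecture is true for varieties with $\fd(X)\le 5$, hence for all fivefolds and all irregular sixfolds.
\end{corollaryalpha}

The closest earlier results are the following. Lombardi \cite{Lo} proved the invariance of $V^0$. Lombardi and Popa (\cite{Lo}, \cite{LoPo}) treated the components \emph{through the origin} of $V^k$ for $k=1,n-1,n$, where $n=\dim X$, and reduced the invariance of such components for any $k$ to that of $h^{0,n-k}$. The full conjecture for $\fd(X)=0$ is proved in \cite{CP}. Caucci, Lombardi and Pareschi \cite{CLP} proved a statement of the form (\ref{sheaves}) for $j=0$, also for pluricanonical bundles. They also obtained the invariance of all $h^{0,k}$ when the Albanese fibres are of general type. Recently Abuaf proved the invariance of $h^{0,n-2}$ \cite{A1} and of $h^{0,2}$ \cite{A2}. These two theorems are contained in the case $\alpha=0$ of Corollary \ref{popa}, and by \cite{LoPo} they control the components through the origin of $V^2$ and $V^{n-2}$. Theorem \ref{main} adds the individual ranks for $j>0$, and the components not through the origin, isolated points included.

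We do not prove Popa's conjecture in full. By (\ref{leray}), Theorem \ref{main} for $j=\fd(X)-3$ would imply the derived invariance of $h^{0,3}$, which is presented as an open problem in \cite{A2}.\footnote{The invariance of all $h^{0,k}$ is claimed in the earlier preprint arXiv:1907.08721. In view of \cite{A2} we do not regard it as established, and we do not use it.} Theorem \ref{allj} shows that a counterexample must be fibred in $K$-trivial varieties with $\dim V-q(V)\ge6$.

The proof has three parts. First, Campana's quotient theorem, applied to the support of the Fourier--Mukai kernel, gives $K$-trivial fibrations of $X$ and $Y$ over a common base, with derived equivalent fibres. This rests on Kawamata's analysis of the support \cite{Ka}; for fibrewise equivalences over other bases see \cite{CL} and \cite{LO}. Second, we compare the twisted Hodge bundles of the two families, with their metrics, through the signature of the Mukai pairing of C\u{a}ld\u{a}raru \cite{Ca}. The idea of using this signature comes from the argument reported by Antieau \cite{An} and from its refinement by Abuaf \cite{A1}. We need it in families and, for part (a), on the fixed locus of an automorphism. Third, the metric comparison carries the isomorphisms across the singular fibres. We then return to the Albanese variety by the Chen--Jiang decomposition, as in the last step of \cite{CP}.

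By a \emph{local system} we always mean a unitary local system of rank one and finite order. A torsion line bundle on a variety comes from a unique one, and $\LL_\alpha$ denotes the one attached to $P_\alpha$. Pull-backs, duals and tensor products of complexes are derived.

\section{Preliminary material on $K$-trivial varieties, direct images and Hodge metrics}

\noindent\textbf{$K$-trivial varieties.} Let $V$ be $K$-trivial. We use the following standard facts (see \cite{B}). Each K\"ahler class contains a Ricci-flat metric. For such a metric, holomorphic tensor fields with values in a local system are parallel (Bochner's principle). In particular $a_V$ is surjective. The bundle $\omega_V$ is torsion, and $V$ has a finite \'etale cover $A\times V_1$, with $A$ an abelian variety and $V_1$ simply connected.

\begin{lemma}\label{finite}
Only finitely many $P\in\Pic V$ satisfy $H^*(V,\omega_V\otimes P)\ne0$.
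\end{lemma}
\begin{proof}
The pull-back of such a $P$ to $A\times V_1$ comes from $\Pic A$ and has non-zero cohomology, so it is trivial. Taking norms, the order of $P$ divides the degree of the cover.
\end{proof}

\noindent\textbf{Direct images of canonical sheaves.} The twisted form of the next theorem follows from the untwisted one by passing to a cyclic \'etale cover.

\begin{theorem}[{Koll\'ar \cite[Theorems 3.1 and 3.4]{K1}}]\label{kollar}
Let $h:T\to B$ be a surjective morphism from a variety to a possibly singular projective variety, and let $P$ be a torsion line bundle on $T$. Then
\[Rh_*(\omega_T\otimes P)\cong\bigoplus_mR^mh_*(\omega_T\otimes P)[-m].\]
For every morphism $c:B\to Q$ to a projective variety, $R^kc_*R^mh_*(\omega_T\otimes P)=0$ if $k>\dim B-\dim c(B)$.
\end{theorem}

\begin{theorem}[Chen--Jiang decomposition, \cite{PPS}]\label{CJ}
The sheaf $R^j{a_X}_*\omega_X$ is a finite direct sum of sheaves $\rho^*\F\otimes P_{-\tau}$. Here $\rho:\Alb X\to A$ is a quotient with connected fibres, $\tau$ is a torsion point, and $\F$ is a non-zero $M$-regular sheaf on $A$. In particular $H^0(A,\F\otimes P)\neq0$ for all $P\in\Pic A$.
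\end{theorem}

\noindent\textbf{Hodge metrics.} Let $U$ be the complement of a simple normal crossing divisor in a variety $B$. Let $f:\V\to U$ be smooth and projective of relative dimension $e$, with a relatively ample class $\ell$. For a local system $\LL$ on $\V$ put
\[\HH^{p,q}(\V,\LL)=R^qf_*(\Omega^p_{\V/U}\otimes\LL).\]
This holomorphic bundle carries the Hodge metric, given by the $L^2$ norm of harmonic forms for any K\"ahler metric in the class $\ell$. The Lefschetz isomorphism
\begin{equation}\label{HL}
\ell^m:\HH^{e-m,0}(\V,\LL)\rightarrow\HH^{e,m}(\V,\LL)
\end{equation}
is a constant multiple of an isometry.

For a Hermitian holomorphic bundle $E$ on $U$, let $S(E)$ be the sheaf on $B$ of holomorphic sections of $\omega_U\otimes E$ that are square integrable locally on $B$.

\begin{theorem}\label{L2}
Let $\bar f:\overline\V\to B$ be a morphism from a variety, whose restriction over $U$ is $f$. Let $P$ be a torsion line bundle on $\overline\V$, with local system $\LL$. Then
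\[R^m\bar f_*(\omega_{\overline\V}\otimes P)\cong S(\HH^{e,m}(\V,\LL)).\]
\end{theorem}

This too reduces to the case of trivial $P$. In that case \cite[Theorem 2.6]{K1} identifies the left side with $\omega_B$ tensored by the upper canonical extension of the Hodge bundle. The norm estimates of \cite{CKS} identify this with the right side; see also \cite{SZ}.

For Hermitian holomorphic bundles on $U$, write $E\approx E'$ if there are holomorphic bundle maps $E\to E'$ and $E'\to E$, neither of which decreases norms. Such maps are isomorphisms of bundles. The relation $\approx$ is unaffected by constant rescaling of the metrics. It is compatible with orthogonal sums, tensor products, exterior powers and duals. Call $E$ \emph{tame} if $S(E)$ is coherent.

\begin{lemma}\label{cancel}
Let $E,E',G,G'$ be tame, with $G\approx G'$.

\noindent\emph{(a)} If $E\approx E'$, then $S(E)\cong S(E')$.

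\noindent\emph{(b)} If $E\oplus G\approx E'\oplus G'$, or if $E^{\oplus2}\approx E'^{\oplus2}$, then $E\approx E'$.
\end{lemma}
\begin{proof}
Consider the additive category of tame bundles and bounded holomorphic maps. The functor $S$ is faithful on it, so its Hom spaces are finite dimensional. Idempotents split, since the image of an idempotent is a subbundle and a summand of a coherent sheaf is coherent. Hence the Krull--Schmidt theorem holds in this category.

It remains to see that $\approx$ is the relation of isomorphism in it. If $E\approx E'$, the inverses of the two given maps are bounded. Their composites are non-zero-divisors in finite dimensional algebras, hence units. The converse follows by rescaling.
\end{proof}

\section{Proof of Theorem \ref{main}}

\noindent\textbf{Preliminaries: a twisted Mukai pairing.} Let $\V$ and $\W$ be smooth projective families over $U$ of $K$-trivial varieties of dimension $e$. Let $\K$ be a perfect complex on $\V\times_U\W$ whose restriction to each fibre $V\times W$ is the kernel of an equivalence.

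\begin{definition}
A \emph{symmetry} of $\K$ consists of local systems $\LL$ on $\V$ and $\LL'$ on $\W$, an automorphism $g$ of $\W/U$ of finite order, and an isomorphism
\[u:(1\times g)^*\K\rightarrow\K\otimes(\LL^{-1}\boxtimes\LL').\]
We require that, for some $r>0$ with $g^r=\id$, the $r$-th iterate of $u$ is the tensor product of $\id_\K$ with a flat section of norm one.
\end{definition}

If $U$ is a point, the last condition can always be achieved by rescaling $u$, because $\mathrm{End}(\K)=\mathbb C$.

We recall the Chern character attached to such data. Let $\F$ be a perfect complex on a smooth quasi-projective scheme $T$, let $\Lambda$ be a local system, and let $w:\F\to\F\otimes\Lambda$ be an isomorphism. On a finite Galois \'etale cover where $\Lambda$ has a flat unit section $\lambda$, write $w=w'\otimes\lambda$. Suppose that a power of $w'$ is a locally constant scalar of modulus one. Then the pull-back of $\F$ is the sum of the eigencomplexes $\F_\zeta$ of $w'$, and $|\zeta|=1$. The class
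\[\ch(\F,w)=\sum_\zeta\zeta\,\ch(\F_\zeta)\otimes\lambda\]
does not depend on $\lambda$, so it descends to $H^{\rm ev}(T,\Lambda)$. It is multiplicative and commutes with pull-back. For projective $T$ its components have type $(p,p)$.

Put $a^\vee=(\sqrt{-1})^{\deg a}a$ for a homogeneous class $a$, and extend linearly. Since $\zeta^{-1}=\bar\zeta$, the Chern character of $\F^\vee$, endowed with the inverse transpose of $w$, is $\overline{\ch(\F,w)}^{\,\vee}$.

Now fix a symmetry and a fibre $V\times W$. Let $Z\subset W$ be the fixed locus of $g$. On a component of $Z$, let $-x_t$ be the Chern roots of the conormal bundle, and $\zeta_t\ne1$ the corresponding eigenvalues of $g$. Put
\[\theta=\td(Z)\prod_t(1-\zeta_te^{-x_t})^{-1},\qquad \delta=\prod_t\zeta_t.\]
Thus $\delta$ is the locally constant function by which $g$ acts on $\omega_W|_Z$. Define sesquilinear forms on $H^*(V,\LL)$ and $H^*(Z,\LL')$ by
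\[\langle a,b\rangle_V=\int_Va\,\bar b^\vee\,\td(V),\qquad\langle a,b\rangle_Z=\int_Za\,\bar b^\vee\,\theta.\]
They are non-degenerate by Poincar\'e duality.

Since $\td(Z)^\vee=e^{-c_1(Z)}\td(Z)$ and $c_1(W)=0$, we have $\bar\theta^\vee=(-1)^{\mathrm{codim}\,Z}\delta\,\theta$. Applying ${}^\vee$ to the integrand, we find that on each component of $Z$
\begin{equation}\label{herm}
\overline{\langle b,a\rangle}_Z=(-1)^{e+k}\,\delta\,\langle a,b\rangle_Z
\end{equation}
for classes $a,b$ of parity $k$. Likewise $\td(V)^\vee=\td(V)$, and (\ref{herm}) holds on $V$ with $\delta=1$.

Let $\kappa=\ch(\K|_{V\times Z},u)$, and define
\[\Psi:H^*(V,\LL)\to H^*(Z,\LL'),\qquad \Psi(a)=p_{Z*}\bigl(p_V^*(a\,\td(V))\,\kappa\bigr).\]
This map preserves the grading by $p-q$.

\begin{lemma}\label{isometry}
We have $\langle\Psi a,\Psi b\rangle_Z=\langle a,b\rangle_V$. In particular $\Psi$ is injective.
\end{lemma}
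\begin{proof}
On $V\times W\times V$ consider $\K_{12}\otimes\K_{32}^\vee$. The inverse equivalence has kernel $\K^\vee\otimes\omega_V[e]$, so
\[\mathcal R:=Rp_{13*}(\K_{12}\otimes\K_{32}^\vee)\cong\Delta_*\omega_V^{-1}[-e].\]
The map $u$ and its inverse transpose induce an isomorphism $w:\mathcal R\to\mathcal R\otimes(\LL^{-1}\boxtimes\LL)$. This local system is canonically trivial on the diagonal, so $w$ is a scalar. The derived fibre of $\mathcal R$ at $(x,x)$ is $R\mathrm{Hom}_W(\K_x,\K_x)$. There $w$ acts by $\phi\mapsto u\circ g^*\phi\circ u^{-1}$, which fixes the identity. Hence $w=1$, and Grothendieck--Riemann--Roch gives
\[\ch(\mathcal R,w)=(-1)^e\Delta_*(\td(V)^{-1}).\]

Let $V'\to V$ be a cover trivializing $\LL$. The Lefschetz--Riemann--Roch theorem \cite{BFQ} computes the equivariant Chern character of a direct image under $V'\times W\times V'\to V'\times V'$: one restricts to the fixed locus, multiplies the equivariant Chern character by $\theta$, and integrates over $Z$. Thus
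\[\ch(\mathcal R,w)=p_{13*}(\kappa_{12}\,\bar\kappa_{32}^\vee\,\theta).\]
Finally $(p_{Z*}y)^\vee=(-1)^ep_{Z*}(y^\vee)$, so the projection formula gives
\[\langle\Psi a,\Psi b\rangle_Z=(-1)^e\int_{V\times V}\bigl(a\,\td(V)\boxtimes\bar b^\vee\td(V)\bigr)\,\ch(\mathcal R,w)=\langle a,b\rangle_V.\qedhere\]
\end{proof}

The next proposition is the source of Rouquier-stability.

\begin{proposition}\label{vanishing}
If $g\neq\id$ on $W$, then $H^{k,0}(V,\LL)=H^{0,k}(V,\LL)=0$ for all $k\ge e-2$.
\end{proposition}
\begin{proof}
We may assume $H^*(V,\LL)\ne0$. The left and right adjoints of an equivalence agree, so $\K\otimes\omega_V\cong\K\otimes\omega_W$. The map $u$ induces a twisted $g$-structure on each side, where $\omega_W$ carries its natural action. The two structures differ by a scalar $c$, since $\mathrm{End}(\K)=\mathbb C$. Taking Chern characters gives $\kappa=c\,\delta\kappa$. So the image of $\Psi$ is supported on the components of $Z$ where $\delta=c^{-1}$. Comparing (\ref{herm}) on $V$ and on $Z$ by means of Lemma \ref{isometry}, we get $c=1$.

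A component with $\delta=1$ has codimension at least two. If the codimension is two, its eigenvalues are $\zeta$ and $\bar\zeta$, and the constant term of $\theta$ is $|1-\zeta|^{-2}>0$.

By hard Lefschetz it suffices to show that every class $a$ of type $(e,m)$ or $(m,e)$, with $m\le2$, vanishes. Consider the first type; the second is treated in the same way. The components of $\Psi a$ satisfy $p-q=e-m$. If $m<2$, then $\Psi a=0$ for reasons of dimension. If $m=2$, then $\Psi a$ is a collection of $\LL'$-valued holomorphic forms $\eta_t$ of top degree on the components $Z_t$ of codimension two. Since $a\bar a=0$ for degree reasons,
\[0=\langle a,a\rangle_V=(\sqrt{-1})^{e-2}\sum_t|1-\zeta_t|^{-2}\int_{Z_t}\eta_t\wedge\bar\eta_t.\]
This forces all $\eta_t$ to vanish. In both cases $\Psi a=0$, so $a=0$.
\end{proof}

\begin{proposition}\label{compare}
Suppose that $g=\id$ on $\W$, and let $\max(0,e-2)\le k\le e$. Put $\mu=2$ if $k=e-2$, and $\mu=1$ otherwise. Then
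\[\HH^{k,0}(\V,\LL)^{\oplus\mu}\approx\HH^{k,0}(\W,\LL')^{\oplus\mu},\qquad
\HH^{0,k}(\V,\LL)^{\oplus\mu}\approx\HH^{0,k}(\W,\LL')^{\oplus\mu}.\]
\end{proposition}
\begin{proof}
In this proof $\mathrm i=\sqrt{-1}$, $m=e-k$ and $\epsilon=(-1)^{k(k-1)/2}$. For each of the two families put $H=\bigoplus_{p-q=k}\HH^{p,q}$, endowed with the Hermitian form
\[(a,b)=\epsilon\,\mathrm i^{-m}\int a\,\bar b^\vee.\]
By Lemma \ref{isometry}, the map $\Psi'(a)=\sqrt{\td(W)}\,\Psi\bigl(a/\sqrt{\td(V)}\bigr)$ preserves these forms. The class $\kappa$ and the relative Todd classes are defined on the total spaces. So each homogeneous component of $\Psi'$ is flat and respects the Hodge filtrations up to a shift. Therefore $\Psi'$ is a holomorphic map $H_\V\to H_\W$.

We now split $H$ according to sign. A class $x\in H^{k,0}$ has Hodge norm $\|x\|^2=\epsilon\,\mathrm i^k\int x\bar x\,\ell^m/m!$. Put $x_\pm=\exp(\pm\mathrm i\ell)\,x$. Then
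\[(x_\pm,x_\pm)=(\pm2)^m\|x\|^2,\qquad (x_+,y_-)=0\ \text{ if } m>0.\]
If $m\le1$ these classes span $H$. We let $H_+$ consist of the $x_+$, and let $H_-$ be zero for $m=0$ and consist of the $x_-$ for $m=1$.

If $m=2$, put also $x_0=(1+\ell^2/2)x$. By the Lefschetz decomposition, $H$ is the direct sum of the three spaces of classes $x_+$, $x_-$, $x_0$ and of the primitive part of $H^{e-1,1}$. These four summands are mutually orthogonal. We have $(x_0,x_0)=-2\|x\|^2$. For a non-zero primitive class $z\in H^{e-1,1}$, the Hodge--Riemann relations give $(z,z)=\epsilon\,\mathrm i^k\int z\bar z<0$. We let $H_+$ be the sum of the first two summands, and $H_-$ the sum of the last two.

In all cases $H=H_+\oplus H_-$ is an orthogonal decomposition into holomorphic subbundles. The form is negative definite on $H_-$. Up to a constant, $H_+$ is isometric to $(\HH^{k,0})^{\oplus\mu}$. For $a\in H_{\V,+}$ we have
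\[(a,a)=(\Psi'a,\Psi'a)\le(\mathrm{pr}_+\Psi'a,\mathrm{pr}_+\Psi'a).\]
So $\mathrm{pr}_+\Psi':H_{\V,+}\to H_{\W,+}$ is holomorphic and does not decrease norms. The kernel $\K^\vee$, with the inverse transpose of $u$, gives such a map in the other direction. The proof for $\HH^{0,k}$ is the same, with $p-q=-k$ and with $(-1)^k\epsilon$ in place of $\epsilon$.
\end{proof}

\medskip\noindent\textbf{Preliminaries: the fibrations defined by the kernel.} Let $\E$ be the kernel of $\varphi$ and $\Sigma\subset X\times Y$ its support. Both projections of $\Sigma$ are surjective with connected fibres \cite[Lemmas 6.4 and 6.11]{Hu}. We have $\E\otimes\omega_X\cong\E\otimes\omega_Y$. If $\overline\varphi(\id_X,\alpha)=(g,\beta)$, then by \cite[Lemma 3.1]{PoS}
\begin{equation}\label{rouq}
(1\times g)^*\E\cong\E\otimes(P_\alpha^{-1}\boxtimes P_\beta).
\end{equation}
We will use Kawamata's determinant argument in the following form:

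\noindent $(*)$ \emph{for a morphism $T\to\Sigma$ from a variety, there is $\rho>0$ such that $N^\rho$ is trivial on $T$ for every line bundle $N$ on $X\times Y$ with $\E\otimes N\cong\E$.}

\noindent Indeed, the underived pull-back to $T$ of some cohomology sheaf of $\E$ has rank $\rho>0$, and one takes its determinant.

We also use Campana's quotient theorem (\cite{Cam}, \cite[Theorem IV.4.16]{K2}). Suppose that a proper family of connected closed subsets covers a variety, and call two points equivalent if a chain of these subsets joins them. The theorem says that a dense open subset carries a proper morphism whose fibres are equivalence classes.

\begin{proposition}\label{leaves}
There are $K$-trivial fibrations $f_X:X^\circ\to U$ of $X$ and $f_Y:Y^\circ\to U$ of $Y$ such that
\begin{equation}\label{support}
\Sigma\cap(X^\circ\times Y)=\Sigma\cap(X\times Y^\circ)\subset X^\circ\times_UY^\circ.
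\end{equation}
Let $F=\mathbb C(U)$. Then $\varphi$ induces an $F$-linear equivalence $\varphi_F:\D(X_F)\to\D(Y_F)$ of the generic fibres. After shrinking $U$, its kernel extends to a perfect complex $\K$ on $X^\circ\times_UY^\circ$ which defines an equivalence on every fibre.
\end{proposition}
\begin{proof}
Apply Campana's theorem to the subsets $\Sigma_y\subset X$, $y\in Y$, to get $f_X$. Let $Y^\circ$ be the open set of those $y$ with $\Sigma_y\subset X^\circ$. Since $X^\circ$ is a union of equivalence classes, the two intersections in (\ref{support}) are equal. Call this set $\Sigma^\circ$.

The image of $\Sigma^\circ$ in $U\times Y^\circ$ is proper and bijective over the smooth scheme $Y^\circ$. Hence it is the graph of a morphism $f_Y$. This morphism is proper with connected fibres, because $\Sigma^\circ\to U$ is. Its fibres are the equivalence classes defined by the subsets $\Sigma_x\subset Y$. We shrink $U$ so that $U$, $f_X$ and $f_Y$ are smooth.

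Let $V$ be a fibre of $f_X$, and fix $x_0\in V$. Let $C_k$ be the projective scheme of chains $(y_1,x_1,\dots,y_k,x_k)$ with $x_{t-1},x_t\in\Sigma_{y_t}$. The images of the maps $x_k:C_k\to V$ are closed and cover $V$, so one of them is surjective. By $(*)$, $\omega_X$ and $\omega_Y$ have the same degree on every curve mapping to $\Sigma$. Hence $x_k^*\omega_X$ is numerically equivalent on $C_k$ to $x_0^*\omega_X$, which is trivial. So $\omega_V=\omega_X|_V$ is numerically trivial. The same argument applies to $f_Y$.

The category $\D(X_F)$ is the Verdier quotient of $\D(X)$ by the complexes vanishing on $f_X^{-1}(U')$ for some dense open $U'\subset U$. By (\ref{support}), $\varphi$ identifies this subcategory with its analogue on $Y$. So $\varphi$ induces an exact equivalence $\varphi_F$.

For $c\in F$, consider the endomorphism $\nu=c-\varphi_F^{-1}c\,\varphi_F$ of the identity functor. Over an open set where $c$ is regular, it is induced by multiplication by $f_X^*c-f_Y^*c$ on $\E$. This function vanishes on the support, so $\nu$ is nilpotent. Therefore $\nu$ is zero on line bundles. An automorphism of the identity functor that is trivial on an ample sequence is trivial \cite[Proposition 4.23]{Hu}. Applying this to $1+\nu$ gives $\nu=0$, so $\varphi_F$ is $F$-linear.

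By Orlov's theorem \cite{O} over the field $F$, the functor $\varphi_F$ has a kernel, unique up to isomorphism. This kernel, and the isomorphisms expressing its invertibility, spread out over a dense open subset of $U$.
\end{proof}

The kernel of $\varphi^{-1}$ has the same support, so it defines the same fibrations.

\begin{lemma}\label{symmetries}
Let $\alpha\in\Pic X$ be torsion and let $\overline\varphi(\id_X,\alpha)=(g,\beta)$. Then $g$ restricts to an automorphism of $Y^\circ/U$ of finite order. After shrinking $U$ the following hold.

\noindent\emph{(a)} On each fibre $V\times W$, each of the pairs $(P_\alpha,P_\beta)$ and $(\omega_V\otimes P_\alpha,\omega_W\otimes P_\beta)$ is part of a symmetry with automorphism $g$.

\noindent\emph{(b)} Suppose $g=\id$. There are local systems $\MM_X$ and $\MM_Y$, with underlying line bundles $\omega_{X^\circ/U}$ and $\omega_{Y^\circ/U}$, such that each of the pairs
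\[(\LL_\alpha,\LL_\beta),\qquad(\LL_\alpha\otimes\MM_X,\LL_\beta\otimes\MM_Y),\qquad(\MM_X^{-1},\MM_Y^{-1})\]
is part of a symmetry of $\K$ over $U$ with trivial automorphism.
\end{lemma}
\begin{proof}
The pair $(g,\beta)$ has finite order, and $\Sigma_{g(y)}=\Sigma_y$ by (\ref{rouq}). This gives the first assertion. The isomorphism of functors given by (\ref{rouq}) descends to the Verdier quotients. By uniqueness of kernels, and by the equality of the two adjoints of $\varphi_F$, there are isomorphisms over $F$
\[u:(1\times g)^*\K\to\K\otimes(P_\alpha^{-1}\boxtimes P_\beta),\qquad v:\K\to\K\otimes(\omega_{X_F}^{-1}\boxtimes\omega_{Y_F}).\]
Spreading out $u$ and $vu$, and rescaling them on a given fibre, proves (a).

For (b), choose $r>0$ and trivializations of $P_\alpha^r$ on $X$, of $P_\beta^r$ on $Y$, and of $\omega^r_{X_F}$ and $\omega^r_{Y_F}$. A trivialization of the $r$-th power of a line bundle defines a local system, with its local $r$-th roots as flat unit sections. The iterate $v^r$ is an element of $\mathrm{Aut}(\K_F)=F^*$. We change the trivialization of $\omega_{Y_F}^r$ so that $v^r=1$. This defines $\MM_X$ and $\MM_Y$.

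Let $u_0$ be the isomorphism (\ref{rouq}). Since $\mathrm{End}(\E)=\mathbb C$, we may assume $u_0^r=1$. Both $u$ and $u_0$ induce isomorphisms of functors $\varphi_F(-\otimes P_\alpha)\to\varphi_F(-)\otimes P_\beta$. These differ by an automorphism of the identity functor. It acts on all line bundles by one element of $F^*$, because any two of them map non-trivially to a third. Rescale $u$ so that this element is $1$. Then $u^r\in F^*$ acts on $\varphi_F(\OO)$ as $u_0^r$ does, so $u^r=1$.

The commutator of $u$ and $v$ is a scalar in $F^*$, hence an $r$-th root of unity. So $vu$ also has finite order. Now spread out $u$, $vu$ and $v^{-1}$.
\end{proof}

Let $e$ be the relative dimension of $f_X$ and $f_Y$. Choose a variety $B$ containing $U$ as the complement of a simple normal crossing divisor. Choose a smooth modification $\widetilde X\to X$, an isomorphism over $X^\circ$, on which $f_X$ extends to $\tilde f_X:\widetilde X\to B$, and do the same for $Y$. We always take $U$ affine. When we shrink it we modify $B$, $\widetilde X$ and $\widetilde Y$ accordingly. This does not change
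\[Q=\Alb B,\qquad\widehat Q=\Pic B.\]
Let $\pi_X:\Alb X\to Q$ be the induced homomorphism. Normalize $a_X$ so that $\pi_Xa_X=a_Bf_X$ on $X^\circ$, and do the same for $Y$.

Since $\tilde f_X$ has connected fibres, $\widehat Q$ embeds in $\Pic X$, so $\pi_X$ is surjective with connected kernel. A holomorphic one-form vanishing on a general fibre $V$ comes from $B$. Hence $\widehat Q$ is the identity component of the kernel of $\Pic X\to\Pic V$. Since $a_V$ is surjective, $a_X(V)$ is then a fibre of $\pi_X$. By \cite{PoS} we have $q(X)=q(Y)$, so the kernels of $\pi_X$ and $\pi_Y$ have the same dimension $d$. Therefore
\begin{equation}\label{fd}
\fd(X)=e-d+\fd(B)=\fd(Y).
\end{equation}

\begin{lemma}\label{Q}
Every $\gamma\in\widehat Q$ is Rouquier-stable, and $\overline\varphi(\gamma)=\gamma$.
\end{lemma}
\begin{proof}
Let $\overline\varphi(\id_X,\gamma)=(g,\beta)$ and $y\in Y^\circ$. The complex $\varphi^{-1}(\OO_y)$ is supported on a fibre of $f_X$, and $P_\gamma$ is trivial near that fibre. So this complex is invariant under $\otimes P_\gamma$, which gives $g(y)=y$. Hence $g=\id$.

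Let $T$ be a resolution of a component of $\Sigma$ dominating $Y$. The two maps from $T$ to $Q$ agree. By $(*)$, the point $\rho(\beta-\gamma)$ lies in the finite kernel of $\Pic Y\to\Pic T$. So the homomorphism $\gamma\mapsto\beta-\gamma$ on $\widehat Q$ has finite image, and is therefore zero.
\end{proof}

\medskip\noindent\textbf{Proof of Theorem \ref{main}.} The first assertion is (\ref{fd}). For a torsion point $\alpha\in\Pic X$ put
\[\F_X^m(\alpha)=R^m\tilde f_{X*}(\omega_{\widetilde X}\otimes P_\alpha)=S(\HH^{e,m}(X^\circ,\LL_\alpha)),\]
where the second equality is Theorem \ref{L2}. Use the same notation on $Y$.

\noindent\textbf{Step 1.} \emph{Let $\alpha$ be torsion, and let $m\le2$ or $m\ge e-2$. If $\alpha$ is not Rouquier-stable, then $\F^m_X(\alpha)=0$. If it is, and $\beta=\overline\varphi(\alpha)$, then after shrinking $U$
\begin{equation}\label{step1}
\HH^{e,m}(X^\circ,\LL_\alpha)\approx\HH^{e,m}(Y^\circ,\LL_\beta),\qquad\text{and so}\qquad\F^m_X(\alpha)\cong\F^m_Y(\beta).
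\end{equation}}

\begin{proof}
Suppose that $\alpha$ is not Rouquier-stable. Then $g\neq\id$ on a general fibre $W$. Apply Proposition \ref{vanishing} to the two symmetries of Lemma \ref{symmetries}(a). The first, with (\ref{HL}), gives $H^m(V,\omega_V\otimes P_\alpha)=0$ for $m\le2$. The second gives the same vanishing for $m\ge e-2$, since this group is $H^{0,m}$ with coefficients in $\omega_V\otimes P_\alpha$. So $\F_X^m(\alpha)=0$.

Suppose now that $\alpha$ is Rouquier-stable. The bundles in (\ref{step1}) are tame. By Lemma \ref{cancel} it suffices to prove the relation $\approx$ for one or for two copies of them. For $m\le2$ it follows from (\ref{HL}) and Proposition \ref{compare}, applied to the first pair in Lemma \ref{symmetries}(b).

For $m\ge e-2$ we use the holomorphic isomorphism given by cup product,
\begin{equation}\label{product}
\HH^{0,m}(X^\circ,\LL_\alpha\otimes\MM_X)\otimes\HH^{e,0}(X^\circ,\MM_X^{-1})\rightarrow\HH^{e,m}(X^\circ,\LL_\alpha).
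\end{equation}
Give a fibre $V$ the Ricci-flat metric in the class $\ell$. A generator $\Omega$ of the line $H^{e,0}(V,\MM_X^{-1})$ is parallel. So wedging with $\Omega$ takes a harmonic $(0,m)$-form $\eta$ to a harmonic form, and
\[\|\eta\wedge\Omega\|^2=\|\eta\|^2\,\|\Omega\|^2/\mathrm{vol}(V).\]
The volume does not depend on the fibre. Hence (\ref{product}) is a constant multiple of an isometry, and the same holds on $Y$. Now apply Proposition \ref{compare} to the two factors on the left, using the second and third pairs in Lemma \ref{symmetries}(b).
\end{proof}

For any $\alpha\in\Pic X$ put
\[\G^j_X(\alpha)=\pi_{X*}(R^j{a_X}_*\omega_X\otimes P_\alpha).\]

\noindent\textbf{Step 2.} \emph{For every $j$ there are torsion points $\tau_s$, distinct modulo $\widehat Q$, such that
\begin{equation}\label{gather}
R^j{a_X}_*\omega_X\cong\bigoplus_s\pi_X^*\G_X^j(\tau_s)\otimes P_{-\tau_s}.
\end{equation}
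The sheaf $\G^j_X(\alpha)$ vanishes unless $\alpha\in\tau_s+\widehat Q$ for some $s$. For all $\alpha$,
\begin{equation}\label{push}
R\pi_{X*}(R^j{a_X}_*\omega_X\otimes P_\alpha)\cong\bigoplus_{k=0}^d\G^j_X(\alpha)^{\oplus\binom dk}[-k].
\end{equation}}

\begin{proof}
Fix a general fibre $V$ of $f_X$. Consider a summand $\rho^*\F\otimes P_{-\tau}$ as in Theorem \ref{CJ}, and a torsion point $\alpha\in\tau+\rho^*\Pic A$. Then $H^j(X,\omega_X\otimes P_\alpha)\ne0$ by (\ref{leray}). So some $\F^m_X(\alpha)$ is non-zero, and hence $H^m(V,\omega_V\otimes P_\alpha)\ne0$. By Lemma \ref{finite}, all such $\alpha$ lie in finitely many cosets of $\widehat Q$. They are dense in $\tau+\rho^*\Pic A$, so $\rho^*\Pic A\subset\widehat Q$. Thus $\rho$ factors through $\pi_X$.

Group the summands according to the class of $\tau$ modulo $\widehat Q$. We have $R\pi_{X*}P_\gamma=0$ for $\gamma\notin\widehat Q$, and $R\pi_{X*}\OO\cong\bigoplus_k\OO_Q^{\oplus\binom dk}[-k]$. All the assertions now follow from the projection formula.
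\end{proof}

\noindent\textbf{Step 3.} \emph{Let $j\le2$ or $j\ge\fd(X)-2$, and let $\alpha\in\Pic X$. If $\alpha$ is not Rouquier-stable, then $\G_X^j(\alpha)=0$. If it is, then $\G^j_X(\alpha)\cong\G^j_Y(\overline\varphi(\alpha))$.}

\begin{proof}
Suppose first that $\alpha$ is not torsion modulo $\widehat Q$. By Lemma \ref{Q} the same is true of $\overline\varphi(\alpha)$, when it is defined. So the sheaves in question vanish by Step 2. Otherwise $\alpha=\tau+\gamma$, with $\tau$ torsion and $\gamma\in\widehat Q$, and $\G^j_X(\alpha)=\G_X^j(\tau)\otimes P_\gamma$. By Lemma \ref{Q} we may therefore assume that $\alpha$ is torsion.

Let $\Gamma$ be the Grothendieck group of coherent sheaves on $Q$ with respect to direct sums. By the Krull--Schmidt theorem, sheaves with the same class in $\Gamma$ are isomorphic. Compute the sheaves $R^l(\pi_Xa_X)_*(\omega_X\otimes P_\alpha)$ in two ways, through $\Alb X$ and through $B$. Theorem \ref{kollar} and (\ref{push}) give, in $\Gamma[t]$,
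\begin{equation}\label{poly}
(1+t)^d\sum_j[\G_X^j(\alpha)]\,t^j=\sum_{m}\ \sum_{k=0}^{\fd(B)}[R^k{a_B}_*\F^m_X(\alpha)]\,t^{m+k}.
\end{equation}
Put
\[D(t)=\sum_j\bigl([\G^j_X(\alpha)]-[\G^j_Y(\overline\varphi(\alpha))]\bigr)\,t^j,\]
omitting the terms on $Y$ if $\alpha$ is not Rouquier-stable. By Step 1, only the indices $3\le m\le e-3$ contribute to $(1+t)^dD(t)$. So this polynomial involves only the degrees from $3$ to $e-3+\fd(B)$. Comparing lowest and highest terms, $D(t)$ involves only the degrees from $3$ to $e-3+\fd(B)-d$. The last number is $\fd(X)-3$ by (\ref{fd}).
\end{proof}

\noindent\textbf{Step 4.} \emph{End of the proof.} By (\ref{push}),
\[h^i(\Alb X,R^j{a_X}_*\omega_X\otimes P_\alpha)=\sum_{k=0}^d\binom dk\,h^{i-k}(Q,\G^j_X(\alpha)),\]
and the same formula holds on $Y$. So (a) and (b) follow from Step 3. The isomorphisms (\ref{sheaves}) follow from (\ref{gather}) and Step 3, applied to $\varphi$ and to $\varphi^{-1}$. \qed

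\section{The whole range of indices: Theorem \ref{allj} and Corollary \ref{popa}}

\noindent\textbf{Preliminaries: splitting off the one-forms.} Let $\V\to U$ be a smooth projective family of $K$-trivial varieties of dimension $e$ and irregularity $q$, and let $\LL$ be a local system on $\V$. Give a fibre $V$ its Ricci-flat metric in the class $\ell$. By Bochner's principle there is a parallel orthogonal splitting $T_V=T'\oplus T''$. The holomorphic vector fields trivialize $T'$, and the holomorphic one-forms trivialize its dual.

Let $N^k\subset\HH^{k,0}(\V,\LL)$ consist of the forms killed by contraction with all holomorphic vector fields of the fibre. Its fibre is $H^0(V,\Lambda^kT''^{\vee}\otimes\LL)$, so $N^k=0$ unless $0\le k\le e-q$. Put $E=\HH^{1,0}(\V,\mathbb C)$. Wedge product gives
\begin{equation}\label{split}
\HH^{k,0}(\V,\LL)\cong\bigoplus_{a=0}^q\Lambda^aE\otimes N^{k-a}.
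\end{equation}
By induction on $k$, the dimension of the fibres of $N^k$ is constant. The vector fields on the fibres form a holomorphic bundle of rank $q$. So $N^k$ is the kernel of a holomorphic map of constant rank, and hence a holomorphic subbundle. All the forms involved are parallel and the volume is constant. Therefore (\ref{split}) is an orthogonal decomposition, isometric on each summand up to a constant.

\medskip\noindent\textbf{Proof of Theorem \ref{allj}.} Consider the fibrations of Proposition \ref{leaves}, and let $q$ be the irregularity of the fibres of $f_X$. By assumption $e-q\le5$. We show that Step 1 of \S3 then holds for all $m$. It follows that $D(t)=0$ in Step 3, and so Theorem \ref{main} holds for all $j$.

Let $\alpha$ be torsion, and form $E_X$ and $N_X^k$ from $(X^\circ,\LL_\alpha)$. By (\ref{HL}), Step 1 applies to the bundles $\HH^{k,0}$ with $k\le2$ or $k\ge e-2$. Since $e-q\le5$, every index $k$ with $N^k_X\neq0$ has the form $k=s$ or $k=e-q-s$ with $s\in\{0,1,2\}$. By (\ref{split}), $N_X^s$ is a summand of $\HH^{s,0}$, and $\det E_X\otimes N_X^{e-q-s}$ is a summand of $\HH^{e-s,0}$.

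If $\alpha$ is not Rouquier-stable, then all $N^k_X$ vanish by Step 1. Hence so do all $\F^m_X(\alpha)$.

If $\alpha$ is Rouquier-stable, form $E_Y$ and $N^k_Y$ from $(Y^\circ,\LL_{\overline\varphi(\alpha)})$. Step 1 for the trivial twist and $m=e-1$ gives $E_X\approx E_Y$. The summands in (\ref{split}) are tame, being summands of tame bundles. Apply Lemma \ref{cancel}(b) to (\ref{split}) for $k=0,1,2$ in turn. This gives $N^s_X\approx N^s_Y$ for $s\le 2$. Applying it for $k=e,e-1,e-2$ in turn gives
\[\det E_X\otimes N_X^{e-q-s}\approx\det E_Y\otimes N_Y^{e-q-s},\qquad s=0,1,2,\]
where at each stage we cancel the determinants by tensoring with their duals. Thus $N_X^k\approx N_Y^k$ for all $k$. By (\ref{split}) and (\ref{HL}), the relation (\ref{step1}) holds for all $m$.

It remains to check the two sufficient conditions. Let $V$ be the fibre of a $K$-trivial fibration through a general point $x\in X$, and let $G$ be the component through $x$ of the Albanese fibre. Since $\dim a_X(V)\le q(V)$, a component $V_1$ of $V\cap G$ through $x$ has dimension at least $\dim V-q(V)$. This settles the case $\dim G\le5$. Moreover $\omega_G|_{V_1}=\omega_V|_{V_1}$ is torsion, so the maps defined by the powers of $\omega_G^{\pm1}$ contract $V_1$. Hence the Iitaka dimensions of $\omega_G^{\pm1}$ are at most $\dim G-\dim V_1$, which settles the other case. \qed

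\medskip\noindent\textbf{Proof of Corollary \ref{popa}.} The non-zero terms of (\ref{leray}) have $0\le i\le\dim X-\fd(X)$. So $k\le2$ forces $j\le2$, and $k\ge\dim X-2$ forces $j\ge\fd(X)-2$. By Theorem \ref{main}, $\overline\varphi$ maps $\{\id_X\}\times V^k_r(X,\omega_X)$ into $\{\id_Y\}\times V^k_r(Y,\omega_Y)$. The same argument for $\varphi^{-1}$ gives equality.

Under the assumption of Theorem \ref{allj}, the first inclusion holds for all $k$. The relation $E_X\approx E_Y$ shows that the fibres of $f_X$ and $f_Y$ have the same irregularity. So the proof of Theorem \ref{allj} applies to $\varphi^{-1}$ as well, and gives the opposite inclusion. \qed

\end{document}
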